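\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Instanton bundles of higher rank]{Reducibility of the moduli spaces of instanton bundles of higher rank on $\PP^3$}
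\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space of stable instanton bundles of rank $r\ge 4$ and charge $c$ on $\PP^3$ is reducible as soon as $c\ge 4r+3$. For fixed $r$ its dimension is asymptotic to $c^2$ instead of the expected $4rc$, and the number of its components grows at least linearly with $c$.
\end{abstract}

\maketitle

\section{Introduction}

Instanton bundles on $\PP^3$ have been studied intensively since they were used in \cite{ADHM} to solve the self-dual Yang--Mills equations. The basic problem about the moduli space $\Ii(r,c)$ of stable instanton bundles of rank $r$ and charge $c$ is whether it is irreducible of the expected dimension $4rc-r^2+1$. In rank two this was first checked for small charges, see \cite{Ha, Ba2, CTT}, and then proved for every charge by Tikhomirov \cite{T1,T2}. Much less is known in higher rank, where the theory was developed in \cite{Ja, FJ}. A component of the expected dimension has been constructed for symplectic instanton bundles in \cite{BMT}. Singularities and further components are known to appear once one admits sheaves which are not locally free; see \cite{HL, JMT}. To our knowledge, no example of a reducible $\Ii(r,c)$ has appeared.

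In this article we answer the problem in the negative for every rank $r\ge4$. By the Beilinson spectral sequence, an instanton bundle is the cohomology of a linear complex, and the complex is encoded by a tensor as in \cite{Ba2, T1}. A line bundle without cohomology on a space curve gives a tensor of the same kind. Such line bundles were used in \cite{JMT} to produce instanton sheaves which are singular along the curve. We add to their tensors a tensor of rank $r$, imitating the description of 't~Hooft bundles by sums of decomposable tensors. For $r\ge 4$ the result is locally free and stable, and it retains all the moduli of the curve and of the line bundle.

It follows that every smooth space curve of degree $c\ge r$ gives a component of $\Ii(r,c)$ whose dimension is controlled by the Hilbert scheme; see Proposition \ref{hilb}. Our main result is that
\[
c^2+4\le \dim \Ii(r,c)\le c^2+4rc+r^4 \qquad\text{for } c\ge r\ge 4,
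\]
and that at least $c/(4r+2)$ components of distinct dimensions pass through one point; see Theorem \ref{main}. The moduli spaces of symplectic and of framed instanton bundles are also reducible for large $c$; see Examples \ref{sympl} and \ref{framed}. For $r\ge 4$ this contradicts the statement in \cite{JV} that the framed moduli space is always smooth of dimension $4rc$. For this reason we have made Example \ref{framed} independent of the rest of Section \ref{sec3}. Our method gives nothing in ranks two and three, and the irreducibility of $\Ii(3,c)$ remains undecided.

The article is organized as follows. In Section \ref{sec2} we recall the description of instanton bundles by linear complexes and tensors, and we work out the tensors attached to curves. In Section \ref{sec3} we give a stability criterion and construct the bundles; see Lemmas \ref{stab} and \ref{good}. We then estimate the dimensions of the components containing them and prove Theorem \ref{main}.

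\section{Preliminaries}\label{sec2}

We work over $\CC$, and stability always means slope stability. We write $\Oo=\Oo_{\PP^3}$ and $V=H^0(\Oo(1))$, so that points of $\PP^3$ are represented by nonzero vectors in $V^*$.

\begin{definition}
An \emph{instanton bundle} of rank $r$ and charge $c$ is a vector bundle $E$ of rank $r$ on $\PP^3$ with $c_1(E)=0$, $c_2(E)=c$ and
\[
H^0(E(-1))=H^1(E(-2))=H^2(E(-2))=H^3(E(-3))=0.
\]
The stable ones form an open subscheme $\Ii(r,c)$ of the moduli space of stable sheaves, with tangent space $\Ext^1(E,E)$ at $E$.
\end{definition}

\begin{definition}
A \emph{linear complex} of type $(r,c)$ is a complex
\[
M:\quad H^*\otimes\Oo(-1)\xrightarrow{\ \alpha\ } W\otimes\Oo\xrightarrow{\ \beta\ } K\otimes\Oo(1)
\]
in degrees $-1,0,1$, with $\dim H=\dim K=c$ and $\dim W=2c+r$. It is a \emph{monad} if $\alpha$ is injective and $\beta$ is surjective on every fibre.
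\end{definition}

The following is a standard consequence of the Beilinson spectral sequence; see \cite[Chapter II, \S3]{OSS} and \cite{Ja}.

\begin{theorem}
The instanton bundles of rank $r$ and charge $c$ are exactly the cohomology bundles of the monads of type $(r,c)$.
\end{theorem}

For any linear complex $M$ we set $e(M)=\dim\Ext^2(M,M)$, computed in the derived category. If $M$ is a monad with cohomology $E$, then $e(M)=\dim\Ext^2(E,E)$, which we also denote by $e(E)$.

\begin{lemma}\label{ext}
Morphisms in the derived category between linear complexes, or between their restrictions to a plane, are the same as morphisms of complexes. The number $e(M)$ is the dimension of the cokernel of the map
\[
(H\otimes W\oplus W^*\otimes K)\otimes V\longrightarrow H\otimes K\otimes S^2V,\qquad (\alpha',\beta')\mapsto\beta\alpha'+\beta'\alpha,
\]
so it is upper semicontinuous in families. Moreover,
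\begin{equation}\label{chi}
\dim\Ext^1(M,M)=4rc-r^2+\dim\Hom(M,M)+e(M).
\end{equation}
\end{lemma}

\begin{proof}
The term of degree $j$ of $\mathcal{H}om^\bullet(M,M')$ is a sum of copies of $\Oo(j)$, with $-2\le j\le 2$. On $\PP^3$ and on $\PP^2$ these sheaves have no higher cohomology, and they have no sections for $j<0$. So the $\Ext$ groups are computed by the complex of global sections, which lies in degrees $0,1,2$. For $M'=M$ on $\PP^3$ its last map is the one displayed, and its Euler characteristic is
$2c^2+(2c+r)^2-8c(2c+r)+10c^2=r^2-4rc$.
\end{proof}

The maps $\alpha$ and $\beta$ amount to linear maps $\varphi:V^*\otimes H^*\to W$ and $\psi:W\to V\otimes K$. The equation $\beta\alpha=0$ says that $A=\psi\varphi$ lies in the subspace
\[
\TT=\wedge^2V\otimes H\otimes K\subset (V\otimes H)\otimes(V\otimes K).
\]
We call $A$ the \emph{tensor} of $M$. By its rank we mean the rank of the map $V^*\otimes H^*\to V\otimes K$. If $M$ is a monad with cohomology $E$, then
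\begin{equation}\label{sections}
H^0(E)=\ker\psi,\qquad H^0(E^\vee)=\ker\varphi^t .
\end{equation}
For the line $\Lambda$ spanned by $p,p'\in V^*$, let $A(\Lambda)=\beta(p')\alpha(p)\in H\otimes K$ be the contraction of $A$ with $p\wedge p'$. Then $E_{|\Lambda}$ is trivial if and only if $\det A(\Lambda)\ne0$; see \cite[Chapter II, \S4.2]{OSS}. The other lines are called \emph{jumping lines}.

From now on we identify $H$ and $K$ with $\CC^c$ by choosing bases. By Lemma \ref{ext}, the tensors of isomorphic instanton bundles lie in one orbit of $\GL(H)\times\GL(K)$. These orbits have dimension at most $2c^2-1$, since the pairs of scalars $(t,t^{-1})$ act trivially.

\begin{example}\label{curves}
Let $C\subset\PP^3$ be a union of distinct smooth irreducible curves $C_i$, no three through a point, of total degree $c$. Let $L=\bigoplus L_i$, where $L_i$ is a line bundle on $C_i$ with $H^0(L_i)=H^1(L_i)=0$, for instance a general one of degree $g(C_i)-1$. We call such a sheaf \emph{admissible}. The sheaf $L'=\bigoplus\omega_{C_i}\otimes L_i^{-1}$ is admissible too.

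The sheaf $L(1)$ is an Ulrich sheaf, so it has a linear resolution by \cite[Proposition 2.1]{ESW}. After a twist this reads
\[
0\to H^*\otimes\Oo(-1)\to W_0\otimes\Oo\to K\otimes\Oo(1)\to L(2)\to0,
\]
with $K=H^0(L(1))$ and $\dim W_0=2c$. Thus we have a linear complex $M_L\cong L(2)[-1]$ of type $(0,c)$. Its dual resolves $\mathcal{E}xt^2(L(2),\Oo)=L'(2)$, so $H=H^0(L'(1))$. Taking sections, we get exact sequences
\begin{equation}\label{coker}
\begin{gathered}
0\to W_0\to V\otimes K\to H^0(L(2))\to0,\\
0\to W_0^*\to V\otimes H\to H^0(L'(2))\to 0.
\end{gathered}
\end{equation}
Hence the tensor $A_L$ of $M_L$ has rank $2c$ and image $W_0$, and it determines $M_L$.

Assume now that the $C_i$ are disjoint, so that $C$ is smooth, with normal bundle $N_C$ and arithmetic genus $p_a(C)=1-\chi(\Oo_C)$. Then $\Hom(L,L)=H^0(\Oo_C)$, and the local-to-global sequence gives $\dim\Ext^1(L,L)=h^1(\Oo_C)+h^0(N_C)$. The groups $\Ext^2(\Oo,M_L)=H^1(L(2))$ and $\Ext^2(M_L,\Oo)=H^0(L(-2))^*$ vanish. So by \eqref{chi},
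\begin{equation}\label{eL}
e(M_L\oplus\Oo^{\oplus r})=e(M_L)=h^0(N_C)+p_a(C)-1.
\end{equation}
\end{example}

\begin{example}\label{plane}
Let $L$ be an admissible line bundle on a smooth curve of degree $k$ in the plane $\{w=0\}$. On this plane $L(1)$ is the cokernel of a $k\times k$ matrix $P$ of linear forms. Conversely, a general $P$ arises in this way; see \cite[\S3]{Be}. The complex $M_L$ is given by
\[
\alpha=\begin{pmatrix}w\\ P\end{pmatrix},\qquad \beta=\begin{pmatrix}P&-w\end{pmatrix},
\]
so that $A_L=w\wedge P$. For $k\ge2$ these tensors form a family of dimension $3k^2+3$. For $k=1$ we get the decomposable elements of $\wedge^2V$, which correspond to the sheaves $\Oo_\Lambda(-1)$ on lines.
\end{example}

\section{Components of the moduli space}\label{sec3}

We begin with a criterion for stability.

\begin{lemma}\label{stab}
Let $E$ be an instanton bundle of charge $c$ with $H^0(E)=H^0(E^\vee)=0$. Assume that the jumping lines in a general plane are the zeros of an irreducible form of degree $c$ on the dual plane. Then $E$ is stable.
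\end{lemma}

\begin{proof}
First let $G$ be a torsion-free sheaf on a plane which is trivial on some line $\Lambda$. The restriction sequences for $\Lambda$ show that $H^0(G(-j))=H^2(G(-j))=0$ for $j=1,2$, and that the equation of $\Lambda$ gives an isomorphism $H^1(G(-2))\to H^1(G(-1))$. Hence
\[
D_G(\lambda)=\det\bigl(\lambda:H^1(G(-2))\to H^1(G(-1))\bigr)
\]
is a nonzero form of degree $h^1(G(-1))$ on the dual plane. If $D_G$ is constant, then the sections of $G_{|\Lambda}$ lift to $G$. They give a map from a trivial bundle to $G$ which is an isomorphism along $\Lambda$, hence in codimension one. As $G$ is torsion-free, it is then trivial.

The bundle $E$ is trivial on a general line, so it is semistable. If it is not stable, there is an exact sequence $0\to F\to E\to Q\to0$ of nonzero sheaves of degree zero, with $F$ reflexive and $Q$ torsion-free. Both $F$ and $Q$ are trivial on a general line. On a general plane $\Pi$ we obtain an exact sequence of torsion-free sheaves, and the vanishing above gives
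\[
D_{E_{|\Pi}}=D_{F_{|\Pi}}\,D_{Q_{|\Pi}}.
\]
The kernel of $\lambda$ on $H^1(E_{|\Pi}(-2))$ is the space of sections of $E(-1)$ on the line $\{\lambda=0\}$. So $D_{E_{|\Pi}}$ has degree $c$ and vanishes exactly at the jumping lines, and by assumption it is irreducible. Thus $F_{|\Pi}$ or $Q_{|\Pi}$ is trivial.

Let $R=F\subset E$ in the first case and $R=Q^\vee\subset E^\vee$ in the second. Then $R$ is reflexive and $R_{|\Pi}$ is trivial. The maps $H^1(R(t-1))\to H^1(R(t))$ are surjective for all $t$, and $H^1(R(t))=0$ for $t\ll0$. So $H^1(R(-1))=0$, and the sections of $R_{|\Pi}$ lift to $R$. This contradicts $H^0(E)=H^0(E^\vee)=0$.
\end{proof}

Now fix integers $c\ge r\ge4$ and write $r=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. Note that $2\le m\le c-1$. Fix a basis $x,y,z,w$ of $V$. To a point
\[
s=(h_1,\dots,h_m;\,k_0,\dots,k_m)\in S:=H^{\oplus m}\oplus K^{\oplus (m+1)}
\]
we associate $r$ pairs $(u_j,v_j)\in(V\otimes H)\times(V\otimes K)$. For even $r$ they are
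\[
(x\otimes h_i,\ y\otimes k_i),\qquad (y\otimes h_i,\ -x\otimes k_i),\qquad 1\le i\le m.
\]
For odd $r$ we replace the first pair by $(x\otimes h_1,\ y\otimes k_1+z\otimes k_0)$, and we add the pair $(z\otimes h_1,\ -x\otimes k_0)$. In both cases
\[
B_s:=\sum_{j=1}^r u_j\otimes v_j=(x\wedge y)\otimes\sum_{i=1}^m h_i\otimes k_i+\varepsilon\,(x\wedge z)\otimes h_1\otimes k_0
\]
belongs to $\TT$. So for each $A\in\TT$ of rank $2c$ we obtain a linear complex $M(A,s)$ of type $(r,c)$ with tensor $A+B_s$ by setting
\[
W=\im A\oplus\CC^r,\qquad\varphi=(A,u_1,\dots,u_r),\qquad \psi(v,t_1,\dots,t_r)=v+\sum t_jv_j .
\]
These complexes form an algebraic family, and $M(A_L,0)=M_L\oplus\Oo^{\oplus r}$.

\begin{lemma}\label{good}
Let $L$ be an admissible sheaf on a curve $C$ of degree $c$, and let the basis $x,y,z,w$ be general. Then for general $s\in S$ the complex $M(A_L,s)$ is a monad, and its cohomology is stable and trivial on a general line.
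\end{lemma}

\begin{proof}
Choose a plane $\Pi$ meeting $C$ in $c$ distinct points $p_1,\dots,p_c$. As the basis is general, the line $\{x=y=0\}$ misses $C$ and meets $\Pi$ in a single point $p_0$ off the line $p_1p_2$. Also, no form $z-\mu x-\nu y$ with $\mu,\nu\in\CC$ vanishes on $C$, because $C$ lies in at most one plane.

Let $\bar u_j\in H^0(L'(2))$ and $\bar v_j\in H^0(L(2))$ be the images of $u_j$ and $v_j$. Consider the following open conditions on $s$:
\begin{itemize}
\item[(a)] the $\bar v_j$ are linearly independent and generate $L(2)$;
\item[(b)] the $\bar u_j$ are linearly independent and generate $L'(2)$;
\item[(c)] the form $\det(A_L+B_s)(\Lambda)$ of degree $c$ in the line $\Lambda\subset\Pi$ is irreducible.
\end{itemize}
They imply the assertion. Indeed, generation in (a) and (b) means that $\beta$ and $\alpha^\vee$ are surjective, so we have a monad, with cohomology $E$. Linear independence gives $H^0(E)=H^0(E^\vee)=0$ by \eqref{sections} and \eqref{coker}. Condition (c) persists for a general plane, so Lemma \ref{stab} applies. Since $S$ is irreducible, it remains to show that each condition holds for some $s$.

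The Koszul sequence $0\to L\to L(1)^{\oplus2}\to L(2)\to0$ of $x,y$, and the same sequence for $L'$, give
\begin{equation}\label{koszul}
H^0(L(2))=xK\oplus yK,\qquad H^0(L'(2))=xH\oplus yH.
\end{equation}
The sheaves $L(1)$ and $L'(1)$ are globally generated. Their fibres on $C$ have dimension one, except at finitely many points where they have dimension two. So each of them is generated by two general sections. As $m\ge2$, this proves (a) and (b) for even $r$.

Let $r$ be odd. For general $k_0,\dots,k_m$ consider the sections
\[
xk_0,\ xk_1,\ \dots,\ xk_m,\qquad yk_1+\tau zk_0,\ yk_2,\ \dots,\ yk_m .
\]
They are independent and generate $L(2)$ for $\tau=0$, hence also for general $\tau\ne0$. Replacing $k_0$ by $\tau k_0$, we get (a). For (b), use \eqref{koszul} to write $zh=xf(h)+yg(h)$ with endomorphisms $f,g$ of $H$. By the choice of $z$ they are not both scalar; say $f$ is not. Since $m\le c-1$, we have $f(h_1)\notin\langle h_1,\dots,h_m\rangle$ for general $h_i$. Then $zh_1$ is independent of the sections $xh_i,yh_i$, which are themselves independent and generate $L'(2)$.

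For (c), note that $M_{L|\Pi}$ resolves the sum of the skyscraper sheaves at $p_1,\dots,p_c$. By Lemma \ref{ext} it is isomorphic to the sum of their Koszul complexes. So in suitable bases of $H$ and $K$ we have $A_L(\Lambda)=\operatorname{diag}(\lambda_1,\dots,\lambda_c)$, where $\lambda_i$ is a linear form on the dual plane vanishing at the lines through $p_i$. Likewise $x\wedge y$ gives a linear form $\lambda_0$ corresponding to $p_0$. Take $s$ with all entries zero except $h_1$ and $k_1$. Then
\[
\det(A_L+B_s)(\Lambda)=\sum_{i=0}^c t_i\prod_{\substack{0\le j\le c\\ j\ne i}}\lambda_j ,
\]
where $t_0=1$ and, for $i\ge1$, $t_i$ is the product of the $i$-th coordinates of $h_1$ and $k_1$. Curves of this shape occur as curves of jumping lines in \cite{Ba1}. The linear system spanned by these $c+1$ products has no fixed component, since the $\lambda_i$ are pairwise non-proportional. The associated map $(\lambda_0^{-1}:\dots:\lambda_c^{-1})$ is birational onto its image, since $\lambda_0,\lambda_1,\lambda_2$ are independent. By Bertini's theorem the general member is reduced and irreducible. As $t_1,\dots,t_c$ are arbitrary, we get (c).
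\end{proof}

For a closed irreducible set $Z\subset\TT$ of tensors of rank at most $2c$, let $U_Z\subset Z\times S$ be the open set of pairs $(A,s)$ such that $A$ has rank $2c$ and $M(A,s)$ is a monad with stable cohomology. It comes with a morphism $U_Z\to\Ii(r,c)$.

\begin{lemma}\label{dim}
Assume that $U_Z\neq\emptyset$ and that $Z$ contains $A_L$ for an admissible line bundle $L$ on a smooth, possibly disconnected, curve $C$. Let $Y$ be an irreducible component of $\Ii(r,c)$ containing the image of $U_Z$. Then
\[
\dim Z-2c^2+1\le\dim Y\le h^0(N_C)+p_a(C)+4rc-r^2 .
\]
\end{lemma}

\begin{proof}
Fix $s$ such that $U_Z\cap(Z\times\{s\})$ is nonempty. This set has dimension $\dim Z$. The map $A\mapsto A+B_s$ is injective on it, and sends each fibre of the morphism to $\Ii(r,c)$ into one orbit of $\GL(H)\times\GL(K)$. This gives the lower bound.

By semicontinuity at the point $(A_L,0)$ and by \eqref{eL}, the inequality
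\[
e(M(A,s))\le h^0(N_C)+p_a(C)-1
\]
holds on a dense open subset of $Z\times S$, and so at some point of $U_Z$. The corresponding bundle is stable, hence simple. By \eqref{chi} the tangent space of $\Ii(r,c)$ at this bundle has dimension at most $h^0(N_C)+p_a(C)+4rc-r^2$.
\end{proof}

\begin{proposition}\label{hilb}
Let $C\subset\PP^3$ be a smooth, possibly disconnected, curve of degree $c\ge r\ge4$. Then $\Ii(r,c)$ has an irreducible component $Y$ with
\[
\dim_C\Hilb(\PP^3)+p_a(C)\le\dim Y\le h^0(N_C)+p_a(C)+4rc-r^2 .
\]
\end{proposition}

\begin{proof}
Choose an admissible line bundle $L$ on $C$, and a component of the Hilbert scheme of maximal dimension through $C$. An \'etale chart of the relative Picard scheme over this component gives an irreducible family of admissible line bundles on smooth curves which contains $L$. It has dimension $\dim_C\Hilb(\PP^3)+h^1(\Oo_C)$, and each sheaf occurs in it finitely many times.

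Let $Z$ be the closure of the set of their tensors, taken in all bases of $H$ and $K$. The bases add $2c^2$ parameters. The tensor determines the sheaf, and it determines the bases up to an automorphism of the sheaf. These automorphisms depend on $h^0(\Oo_C)$ parameters. Hence
\begin{equation}\label{dimZ}
\dim Z\ge 2c^2+\dim_C\Hilb(\PP^3)+p_a(C)-1.
\end{equation}
For a general basis of $V$ we have $U_Z\ne\emptyset$ by Lemma \ref{good}, and we conclude by Lemma \ref{dim}.
\end{proof}

\begin{lemma}\label{upper}
Every stable instanton bundle $E$ of rank $r$ and charge $c$ satisfies $e(E)\le c^2+r^4$.
\end{lemma}

\begin{proof}
Let $M$ be the monad of $E$ and let $\Ee=E\otimes E^\vee$. Only two terms of $\mathcal{H}om^\bullet(M,M)(-2)$ have cohomology, namely $\Oo(-4)^{\oplus c^2}$ in degree $-2$ and $\Oo^{\oplus c^2}$ in degree $2$. So $h^1(\Ee(-2))\le c^2$. Serre duality and the restriction sequences for a general plane $\Pi$ give
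\begin{equation}\label{restr}
e(E)=h^1(\Ee(-4))\le h^1(\Ee(-2))+h^0(\Ee_{|\Pi}(-2))+h^0(\Ee_{|\Pi}(-3)).
\end{equation}
By the Grauert--M\"ulich--Spindler theorem \cite[Chapter II, \S2.1]{OSS}, consecutive degrees in the splitting of $E$ on a general line $\Lambda\subset\Pi$ differ by at most one. So $\Ee_{|\Lambda}$ is a sum of $r^2$ line bundles of degree at most $r-1$. Each of the last two terms of \eqref{restr} is therefore at most $\sum_{j\ge2}h^0(\Ee_{|\Lambda}(-j))\le r^4/2$.
\end{proof}

\begin{theorem}\label{main}
Let $c\ge r\ge4$.
\begin{itemize}
\item[(i)] We have $c^2+4\le\dim\Ii(r,c)\le c^2+4rc+r^4$.
\item[(ii)] There is a point of $\Ii(r,c)$ lying on at least $c/(4r+2)$ irreducible components of pairwise distinct dimensions.
\end{itemize}
In particular, for $c\ge4r+3$ the scheme $\Ii(r,c)$ is reducible and is not Cohen--Macaulay.
\end{theorem}

\begin{proof}
For $2\le k\le c$, let $C_k$ be the disjoint union of a smooth plane curve of degree $k$ and of $c-k$ lines. Such curves form a family of dimension
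\[
3+\frac{k(k+3)}2+4(c-k)=h^0(N_{C_k}),
\]
so this family is open in the Hilbert scheme. Since $p_a(C_k)=\binom{k-1}{2}-(c-k)$, we have
\[
n_k:=h^0(N_{C_k})+p_a(C_k)=k^2+3(c-k)+4 .
\]

Let $Z_k$ be the closure of the union of the orbits of all block diagonal tensors
\[
(l\wedge P)\oplus\omega_1\oplus\dots\oplus\omega_{c-k},
\]
where $l\in V$, $P$ is a $k\times k$ matrix of linear forms, and the $\omega_i\in\wedge^2V$ are decomposable. It is irreducible. By Example \ref{plane} it is the closure of the set of tensors of admissible line bundles on the curves of type $C_k$. So it consists of tensors of rank at most $2c$, and $\dim Z_k\ge2c^2+n_k-1$ by \eqref{dimZ}.

Now take $c$ general lines $\Lambda_1,\dots,\Lambda_c$ in one plane, and let $L_*=\bigoplus\Oo_{\Lambda_i}(-1)$. This sheaf is admissible, and its tensor $A_*$ belongs to every $Z_k$, as we see by taking $P$ diagonal. By Lemma \ref{good} we may fix a basis of $V$ and a point $s_*\in S$ such that $M(A_*,s_*)$ is the monad of a stable bundle $E_*$. Then $(A_*,s_*)\in U_{Z_k}$ for all $k$. By Lemma \ref{dim} there is a component $Y_k$ of $\Ii(r,c)$ through $E_*$ with
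\begin{equation}\label{range}
n_k\le\dim Y_k\le n_k+4rc-r^2 .
\end{equation}

The case $k=c$ gives the lower bound in (i). The upper bound follows from \eqref{chi} and Lemma \ref{upper}.

For (ii), let $d_1,\dots,d_N$ be the distinct values of $\dim Y_k$. The numbers $n_k$ increase from $3c+2$ to $c^2+4$ in steps $2k-2<2c$. So the intervals $[n_k-c,\,n_k+c]$ cover an interval of length $c^2-c+2$. By \eqref{range}, each of them lies in one of the intervals $[d_i-(4r+1)c,\,d_i+c]$. Hence $N(4r+2)c>c^2-c$, that is, $N(4r+2)\ge c$.

For $c\ge4r+3$ we get $N\ge2$. Then the local ring at $E_*$ is not equidimensional, so it is not Cohen--Macaulay.
\end{proof}

\begin{remark}
The general bundle $E$ in $Y_c$ is trivial on a general line, by Lemma \ref{good}. So the last two terms of \eqref{restr} vanish, and \eqref{chi} gives
\[
h^1(E\otimes E^\vee(-2))\ge e(E)\ge c^2-4rc+r^2+3 .
\]
By semicontinuity, for $c\ge4r$ no bundle $E$ in this component has the property that $E\otimes E^\vee$ is again an instanton bundle.
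\end{remark}

\begin{remark}
The hypothesis $r\ge4$ enters only through the inequality $m\ge2$ in Lemma \ref{good}. On a smooth irreducible curve other than a line, $L(1)$ and $L'(1)$ have positive degree, and so they cannot be generated by one section.
\end{remark}

\begin{example}\label{sympl}
Let $r\ge4$ be even, and let $\Sigma\subset\Ii(r,c)$ be the closed set of bundles carrying a symplectic form. We claim that $\Sigma$ is reducible for $c\ge8r+3$.

Take $K=H$. A tensor in $\wedge^2V\otimes S^2H$ is a skew form on $V^*\otimes H^*$, so a stable bundle with such a tensor is symplectic. In the proof of Theorem \ref{main} restrict to symmetric matrices $P$, to the diagonal action of $\GL(H)$, and to the points $s$ with $k_i=h_i$. The proof of Lemma \ref{good} applies to the diagonal tensor $A_*$ with this restriction: conditions (a) and (b) hold for general $h_i$, and the $t_i$ in (c) are now squares, which are still arbitrary. So for each $k$ we get a nonempty irreducible family in $\Sigma$.

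For $k=2$, the tangent space estimate of Lemma \ref{dim} shows that a component of $\Sigma$ containing this family has dimension at most $(4r+3)c+2-r^2$.

For $k=c$, the symmetric tensors $l\wedge P$ with fixed $l$ already depend on $3c(c+1)/2$ parameters. The symmetric tensors in one orbit of $\GL(H)\times\GL(H)$ are the fixed points of transposition. The tangent spaces of this fixed locus are images of the diagonal $\mathfrak{gl}(H)$, so it has dimension at most $c^2$. Hence $\dim\Sigma\ge c(c+3)/2$. This is at least $(4r+3)c$ when $c\ge8r+3$, which proves the claim.
\end{example}

\begin{example}\label{framed}
Let $\Ff(r,c)$ be the moduli space of instanton bundles, stable or not, with a trivialization on a fixed line; see \cite{FJ,HL}. We claim that for $c\ge r\ge4$
\[
\dim\Ff(r,c)\ge c^2+2rc+\lfloor r^2/4\rfloor+3,
\]
and that $\Ff(r,c)$ is reducible for $c\ge2r$.

Let $\Rr$ be the scheme of monads $(\alpha,\beta)$ whose cohomology is trivial on the line. Then $\Ff(r,c)$ is the quotient of a $\GL_r$-bundle over $\Rr$ by a free action of $\GL(H)\times\GL(W)\times\GL(K)$. So passing from $\Rr$ to $\Ff(r,c)$ changes dimensions by $r^2-2c^2-(2c+r)^2$.

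Write $r=a+b$ with $a,b\ge2$. Let $L$ be an admissible line bundle on a smooth plane curve of degree $c$ missing the line. Choose general elements $u_1,\dots,u_a\in V\otimes H$ and $v_1,\dots,v_b\in V\otimes K$, and set
\[
W=W_0\oplus\CC^a\oplus\CC^b,\qquad \varphi=(A_L,u,0),\qquad \psi(v_0,t,t')=v_0+\sum t'_jv_j .
\]
Then $\psi\varphi=A_L$. The $u_i$ generate $L'(2)$ and the $v_j$ generate $L(2)$, so this is a monad. Its cohomology fits into an exact sequence
\[
0\to\Oo^{\oplus a}\to E\to\Oo^{\oplus b}\to L(2)\to0,
\]
so $E$ is trivial on the line.

We count the parameters of these monads, allowing changes of basis in $W$. The tensor $A_L$ contributes $3c^2+3$, by Example \ref{plane}. The subspaces $\ker\varphi\subset\ker A_L$ and $\im\psi\supset\im A_L$ contribute $a(2c-a)$ and $b(2c-b)$. The $\GL(W)$-orbit of $(\varphi,\psi)$ contributes $(2c+r)^2-ab$, since the stabilizer is $\Hom(\CC^b,\C C^a)$. We obtain a family in $\Ff(r,c)$ of dimension $c^2+2rc+ab+3$, and $a=\lfloor r/2\rfloor$ gives the bound.

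On the other hand, a rank two 't~Hooft bundle $E_0$ of charge $c$ satisfies $\Ext^2(E_0,E_0)=0$ by \cite[Example 4.3.1]{Ha}, and we may assume that it is trivial on the line. Since $H^2(E_0)=0$ and $E_0^\vee\cong E_0$, we have $e(E_0\oplus\Oo^{\oplus(r-2)})=0$. By Lemma \ref{ext}, the scheme $\Rr$ is smooth of dimension $8c(2c+r)-10c^2$ at this bundle. So $\Ff(r,c)$ has a component of dimension $4rc$, which is smaller than the bound above when $c\ge2r$. For instance, $\Ff(4,8)$ has a component of dimension $128$ and another of dimension at least $135$.
\end{example}

\end{document}
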